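\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\cl}{cl}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Realizable envelope classes and uniform minors of positroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ordered matroids with a given Grassmann necklace form a positroid envelope class. We determine the classes all of whose members are realizable over the reals. They are the classes in which every binary matroid is regular, and their positroids are characterized by six forbidden minors. We prove that each such class, together with its open positroid variety, factors into those of the uniform positroids $U^2_m$ and $U^3_6$. The main step is a structure theorem for $U^3_6$-free positroids. Finally, we show that a $U^k_{2k}$-free positroid has branch-width at most $6k+1$, so that envelope classes of large branch-width contain any given linear matroid as a minor.
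\end{abstract}

\maketitle

\section{Introduction}

Sorting the points of the Grassmannian by their matroids produces strata over which one has little control. A stratum may be empty, may exist in only one characteristic, or, by Mn\"ev's theorem~\cite{mnev}, may have essentially any singularity. Sorting the points by the ranks of cyclic intervals alone produces the open positroid varieties, which are smooth and irreducible~\cite{postnikov,kls}. The matroids that agree with a positroid $P$ on cyclic intervals form its envelope class $\Omega_P$. This class records how much of the first decomposition is hidden inside one piece of the second.

Quail and Rombach~\cite{qr} proved that $\Omega_P$ always has a graphic member, and that $\Omega_P=\{P\}$ exactly when $P$ is graphic. These are also the positroids whose varieties are toric~\cite{gll,mcneill}. Quail~\cite{quail} described $\Omega_P$ for ternary $P$, and found the forbidden minors for ternary and quaternary positroids. These results treat the smallest classes and leave open where good behavior ends.

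We locate this boundary for realizability. Every matroid in $\Omega_P$ is realizable over $\mathbb{R}$ if and only if $P$ avoids three relaxations of the Fano plane and their duals as minors. In that case the poset $\Omega_P$ is a product of envelope classes of the uniform positroids $U^2_m$ and $U^3_6$. Up to torus factors, the open positroid variety is the corresponding product, stratum by stratum. This covers all quaternary positroids. In every other case, $\Omega_P$ contains a matroid that is realizable only in characteristic two. The proof shows that $U^3_6$-free positroids reduce to rank two by sums and by the segment-cosegment exchanges of Oxley, Semple, and Vertigan~\cite{osv}. This is the next case after the reduction of $U^2_4$-free positroids to series-parallel matroids.

Section~\ref{sec:prelims} collects the background. In Section~\ref{sec:exchange}, we show that exchanges act on envelope classes. In Section~\ref{sec:structure}, we prove the structure theorem (Theorem~\ref{thm:structure}), and in Section~\ref{sec:real} we deduce the classification (Theorem~\ref{thm:main}). In Section~\ref{sec:large}, we bound the branch-width of a positroid linearly in terms of its uniform minors, and give two consequences.

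\section{Tools and definitions}\label{sec:prelims}

In~\ref{sec:matroids} and~\ref{sec:positroids}, we state the known results that we use. In~\ref{sec:factor}, we define factorizations of envelope classes.

\subsection{Matroids}\label{sec:matroids}

We follow~\cite{oxley}, but write $U^k_n$ for the rank-$k$ uniform matroid on $n$ elements. We abbreviate $S\cup\{e\}$ and $S\setminus\{e\}$ to $S+e$ and $S-e$. The rank, dual rank, and connectivity functions of a matroid on $E$ are $r$, $r^*$, and $\lambda(X)=r(X)+r(E\setminus X)-r(E)$. A matroid is \emph{$\F$-linear} if it is realizable over the field $\F$, and \emph{$N$-free} if it has no minor isomorphic to $N$. We write $N\le M$ if the identity is a rank-preserving weak map from $M$ to $N$, that is, if every basis of $N$ is a basis of $M$. Equivalently, $r_N\le r_M$ with equality on $E$.

\begin{thm}[Theorem 5.8 in~\cite{lucas}]\label{thm:lucas}
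If $N\le M$ and $N'$ is a minor of $N$, then $M$ has a minor $M'$ with $N'\le M'$. In particular, if $M$ is $U^k_n$-free, then so is $N$.
\end{thm}

We need one case of Seymour's Splitter Theorem.

\begin{thm}[Theorem 12.1.2 in~\cite{oxley}]\label{thm:splitter}
A $3$-connected matroid with a proper $U^3_6$-minor has a $3$-connected minor that is a single-element extension or coextension of $U^3_6$.
\end{thm}

\subsection{Positroids and envelope classes}\label{sec:positroids}

A \emph{positroid} is an ordered matroid realized by a full-rank real matrix with nonnegative maximal minors. Only the cyclic order of the ground-set matters, and an \emph{interval} always means a cyclic interval. The \emph{envelope class} $\Omega_P$ is the set of ordered matroids that give every interval the same rank as $P$ does, or equivalently, that have the same Grassmann necklace as $P$. We order it by $\le$.

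\begin{thm}[\cite{postnikov,oh,kls}]\label{thm:envelope}
Every ordered matroid lies in the envelope class of a unique positroid. The bases of a positroid $P$ are the sets $B$ of size $r(E)$ such that $|B\cap I|\le r(I)$ for every interval $I$. In particular, $P$ is the maximum of $\Omega_P$.
\end{thm}

\begin{thm}[\cite{postnikov,kls}]\label{thm:perm}
The positroids on $\mathbb{Z}/n$ correspond bijectively to the permutations $f$ of $\mathbb{Z}$ with $f(i+n)=f(i)+n$ and $i\le f(i)\le i+n$, by the rule
\[ r([i,j])=|\{l\in[i,j]: f(l)>j\}| \qquad (i\le j<i+n). \]
\end{thm}

Two disjoint sets \emph{cross} if there are four elements that, in cyclic order, lie alternately in one and the other.

\begin{thm}[\cite{arw16,arw17}]\label{thm:arw}
Positroids are closed under duality and minors. In a positroid, no two connected components cross, and no circuit crosses a cocircuit disjoint from it.
\end{thm}

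\begin{prop}[\cite{arw16,qr}]\label{prop:sep}
A positroid on $n\ge4$ elements that is not $3$-connected has an interval $X$ with $2\le|X|\le n-2$ and $\lambda(X)\le1$.
\end{prop}

\begin{proof}
If the positroid is disconnected, then some component is an interval. Take the smaller of this interval and its complement, and add a neighbor if it is a single element. For a circuit or a cocircuit, take two consecutive elements. Otherwise the canonical tree decomposition has an edge, and by~\cite{qr} the two sides of the corresponding $2$-separation do not cross, so they are intervals.
\end{proof}

\subsection{Positroid varieties and factorizations}\label{sec:factor}

We view a point of $\Gr(k,\F^n)$ as a spanning family of $n$ vectors in a $k$-dimensional space, up to linear isomorphism. The points with matroid $M$ form the \emph{stratum} $S_M(\F)$. The \emph{open positroid variety} $\Pi^\circ_\F(P)$ is the union of the strata $S_M(\F)$ over $M\in\Omega_P$.

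\begin{defi}
A positroid $P$ \emph{factors into} positroids $P_1,\dots,P_t$ if there is a poset isomorphism $M\mapsto(M_1,\dots,M_t)$ from $\Omega_P$ to $\prod_i\Omega_{P_i}$ and, for some $a,b\ge0$ and every field $\F$, an isomorphism of varieties
\[ (\F^*)^a\times\Pi^\circ_\F(P)\cong(\F^*)^b\times\prod_i\Pi^\circ_\F(P_i) \]
that takes $(\F^*)^a\times S_M(\F)$ onto $(\F^*)^b\times\prod_iS_{M_i}(\F)$ for every $M$.
\end{defi}

In this situation, $M$ is $\F$-linear if and only if every $M_i$ is. Factorizations can be composed, and taking orthogonal complements shows that $P$ factors into $P^*$. If $P$ has at most three elements, then $\Omega_P=\{P\}$ and $\Pi^\circ_\F(P)$ is a torus, so $P$ has a factorization with $t=0$.

Let $X$ and $Y$ be non-empty complementary intervals of a positroid $P$ with $\ell=\lambda(X)\le1$. For $M\in\Omega_P$, replace $Y$ by a single element $z$ and define $M_X$ on $X+z$ by
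\[ r_{M_X}(S)=r_M(S),\qquad r_{M_X}(S+z)=r_M(S\cup Y)-r_M(Y)+\ell\qquad(S\subseteq X). \]
Define $M_Y$ symmetrically. If $\ell=0$, then $M_X$ is $M|X$ with a loop added. If $\ell=1$, then $M=M_X\oplus_2M_Y$, and $M_X$ is a minor of $M$ with $z$ standing for an element of $Y$~\cite[Sections 7.1 and 8.3]{oxley}. In both cases $P_X$ and $P_Y$ are positroids. The combinatorial part of the next lemma is essentially in~\cite{qr,quail}.

\begin{lemma}\label{lem:split}
The positroid $P$ factors into $P_X$ and $P_Y$.
\end{lemma}

\begin{proof}
For $S\subseteq X$ and $T\subseteq Y$, we have
\[ r_M(S\cup T)=\min\{r_{M_X}(S)+r_{M_Y}(T),\ r_{M_X}(S+z)+r_{M_Y}(T+z)-\ell\}. \]
With the defining formulas, this shows that the interval ranks of $M$ determine those of $M_X$ and $M_Y$, and conversely. Whether $z$ is a loop or a coloop depends only on interval ranks, so every pair in $\Omega_{P_X}\times\Omega_{P_Y}$ arises. The formulas are monotone, so we obtain a poset isomorphism.

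If $\ell=0$, a realization of $M$ is a pair of realizations of $M_X$ and $M_Y$. If $\ell=1$, such a pair is a realization $(v_e)$ of $M$ together with a non-zero vector on the line where the spans of $X$ and $Y$ meet. Let $S$ be the shortest initial part of $X$ that spans $z$, and let $e$ be its last element. These do not depend on $M$. The line has a unique vector congruent to $v_e$ modulo the span of $S-e$, so the choice of vector contributes a direct factor $\F^*$.
\end{proof}

\section{Exchange constructions}\label{sec:exchange}

In this section, we show that segment-cosegment exchanges, with a suitable ordering, give isomorphisms between envelope classes.

A \emph{segment} of an ordered matroid $M$ is a coindependent interval $A$ of rank two in which any two consecutive elements are independent. This depends only on interval ranks. If $M$ is $3$-connected, then every rank-$2$ interval with at most $|E|-2$ elements is a segment.

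\begin{defi}\label{def:delta}
Let $A$ be a segment of $M$. The ordered matroid $\Delta_A(M)$ has ground-set $E$, with the order of $A$ reversed. Its bases are the following sets, where $T\subseteq E\setminus A$ and $a,b\in A$:
\begin{itemize}
\item[(i)] $T\cup A$, where $T$ is a basis of $M/A$;
\item[(ii)] $T\cup(A-a)$, where $T+a$ is a basis of $M$;
\item[(iii)] $T\cup(A-a-b)$, where $T$ is a basis of $M$ and $r(\{a,b\})=2$.
\end{itemize}
\end{defi}

When $M|A$ is simple, this is the matroid constructed in~\cite[Section 2]{osv}; see also~\cite[Section 11.5]{oxley}. In general, keep one element from each parallel class of $M|A$, apply that construction, and restore the other elements in series with their representatives. The result has the listed bases, so $\Delta_A(M)$ is always a matroid.

\begin{lemma}\label{lem:delta}
Let $A$ be a segment of $M$ of size $m$, and let $M'=\Delta_A(M)$ have rank function $r'$.
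\begin{itemize}
\item[(i)] For $T\subseteq E\setminus A$, we have $r'(T)=r(T)$ and $r'(T\cup A)=r(T\cup A)+m-2$.
\item[(ii)] If $u,v\in A$ and $r(\{u,v\})=2$, then interchanging $u$ and $v$ is an order preserving isomorphism from $M\setminus(A-u-v)$ to $M'/(A-u-v)$.
\item[(iii)] The set $A$ is a segment of $(M')^*$, and $\Delta_A((M')^*)=M^*$.
\item[(iv)] The matroid $M$ is $U^3_6$-free if and only if $M'$ is.
\end{itemize}
\end{lemma}

\begin{proof}
Items (i)--(iii) are read off from Definition~\ref{def:delta}. For (iv), write a $U^3_6$-minor of $M$ with an independent contracted set. This minor is simple and has no three collinear points, so the elements of $A$ that are kept or contracted form an independent set. Extend this set to a basis $\{u,v\}$ of $A$. Then $M\setminus(A-u-v)$ has a $U^3_6$-minor, and by (ii) so does $M'$. The converse follows from (iii), since $U^3_6$ is self-dual.
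\end{proof}

\begin{prop}\label{prop:exchange}
If $A$ is a segment of a positroid $P$, then $\Delta_A(P)$ is a positroid, and $P$ factors into $\Delta_A(P)$.
\end{prop}

\begin{proof}
Let $M\in\Omega_P$ and $R=E\setminus A$. Consider an interval $T\cup S$ of $\Delta_A(M)$, with $T\subseteq R$ and $S\subseteq A$. If $T=\emptyset$, it is independent. Otherwise $A\setminus S$ consists of consecutive elements, and by Lemma~\ref{lem:delta},
\begin{equation}\label{eq:ranks}
r'(T\cup S)=
\begin{cases}
r(T\cup A)+m-2, & \text{if } S=A,\\
r(T+a)+m-2, & \text{if } S=A-a,\\
r(T)+|S|, & \text{otherwise.}
\end{cases}
\end{equation}
Because the order of $A$ was reversed, the set on the right either contains the spanning set $R$ or is an interval of $M$. Hence $\Delta_A$ maps $\Omega_P$ into a single class $\Omega_Q$. By Lemma~\ref{lem:delta}(iii), the same argument applies to $Q^*$ and gives the inverse map. Both maps preserve $\le$, by Definition~\ref{def:delta}. Thus they are poset isomorphisms, and $Q=\Delta_A(P)$.

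Now let $(v_e)$ realize $M$ in a space $V$, and let $L$ be the span of $A$. Let $a_1,a_2$ be the first two elements of $A$, and let $\omega$ be the alternating form on $L$ with $\omega(v_{a_1},v_{a_2})=1$. Embed $L$ in $\F^A$ by $w\mapsto(\omega(w,v_a))_{a\in A}$, and glue $V$ to $\F^A$ along $L$. Keep the vectors indexed by $R$, and assign the standard basis of $\F^A$ to $A$. The quotients of the glued space by the spans of $A$, $A-a$, and $A-a-b$ are $V/L$, $V/\langle v_a\rangle$, and $V$, where $r(\{a,b\})=2$. For every other $S\subseteq A$, the map $L\to\F^{A\setminus S}$ is not onto, so $R\cup S$ does not span. We have therefore realized $\Delta_A(M)$.

This construction is invertible. In a realization of a member of $\Omega_Q$, the span of $A$ is identified with $\F^A$ and meets the span of $R$ in a plane $L$. As $\{a_1,a_2\}$ is coindependent, the determinant of these two coordinates is a non-zero alternating form $\omega$ on $L$. We recover $v_a$ as the vector for which $\omega(\,\cdot\,,v_a)$ is the coordinate indexed by $a$.
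\end{proof}

An \emph{exchange on $A$} replaces $M$ by $\Delta_A(M)$ if $A$ is a segment of $M$, or by $\Delta_A(M^*)^*$ if $A$ is a segment of $M^*$. These two operations are inverse to each other.

\section{$U^3_6$-free positroids}\label{sec:structure}

In this section, we characterize the $U^3_6$-free positroids. Identify the ground-set of an ordered matroid with the sides of a convex polygon. A triangle on vertices of the polygon divides $E$ into three non-empty intervals, and we denote the triangle by $(X,Y,Z)$. Its \emph{rank} and \emph{corank} are
\begin{align*}
\rho&=r(X\cup Y)+r(Y\cup Z)+r(X\cup Z)-2r(E),\\
\kappa&=r(X)+r(Y)+r(Z)-r(E).
\end{align*}
Duality interchanges $\rho$ and $\kappa$. From the definitions, subadditivity, and duality,
\begin{equation}\label{eq:rho}
\rho+\kappa=\lambda(X)+\lambda(Y)+\lambda(Z),\qquad \lambda(X)\le\min\{\rho,\kappa\},\qquad \rho\le r(X\cup Y).
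\end{equation}
The last inequality is an equality if $X$ and $Y$ are each coindependent. By Lemma~\ref{lem:delta}(i), an exchange inside one of $X,Y,Z$ changes neither $\rho$ nor $\kappa$.

\begin{defi}
A triangle is \emph{thin} if $\min\{\rho,\kappa\}\le2$, and a triangulation is \emph{thin} if all its triangles are. An interval $X\ne E$ is \emph{thin} if $|X|=1$, or if the polygon bounded by $X$ and the chord joining its ends has a thin triangulation.
\end{defi}

We use three lemmas in the proof of Theorem~\ref{thm:structure}.

\begin{lemma}\label{lem:generic}
Let $A$ be a segment of a positroid, and let $b\in A$ be neither its first nor its last element. If $b\in\cl(S)\setminus S$, then $A\subseteq\cl(S)$.
\end{lemma}

\begin{proof}
Otherwise, some hyperplane $H$ contains $S$ but not $A$. It contains $b$, so it contains neither neighbor of $b$. A circuit in $S+b$ through $b$ has a second element, and so it crosses the cocircuit $E\setminus H$. This contradicts Theorem~\ref{thm:arw}.
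\end{proof}

\begin{lemma}\label{lem:invariant}
The existence of a thin triangulation is preserved by exchanges.
\end{lemma}

\begin{proof}
By duality, it suffices to treat $M'=\Delta_A(M)$, where $A=(a_1,\dots,a_m)$ and $M$ has a thin triangulation. For $m=2$ the exchange is a relabeling, so let $m\ge3$. Shrink every side in $A-a_2$ to a point, discard the triangles that degenerate, and let the side $a_2$ stand for all of $A$. We obtain a triangulation of the polygon in which $A$ is a single side. An interval $S$ has been replaced by $S\cup A$ if $a_2\in S$, and by $S\setminus A$ otherwise. This does not increase its rank unless $S=\{a_2\}$. Hence every triangle is thin, except possibly the triangle $(X,A,Y)$ on the side $A$.

If this triangle is thin as well, we triangulate the polygon bounded by $A$ arbitrarily. In $M'$ the new triangles have $\kappa\le r^*(A)=2$, and we are done.

Suppose instead that $(X,A,Y)$ is not thin. It came from the thin triangle $(X+a_1,\{a_2\},\{a_3,\dots,a_m\}\cup Y)$, so $\lambda(X),\lambda(Y)\le2$. By~\eqref{eq:rho}, we get $\lambda(X)=\lambda(Y)=2$ and $\rho=\kappa=3$. The complements of $X$ and $X+a_1$ have equal rank, and $\lambda(X+a_1)\le2$, so $a_1\in\cl(X)$. Likewise $a_3,\dots,a_m\in\cl(Y)$. If $m\ge4$, then $A\subseteq\cl(Y)$, which gives $\rho=\lambda(Y)=2$. Thus $m=3$.

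The order of $M'$ is $X,a_3,a_2,a_1,Y$. Since $\kappa=3$, we have $r(X)+r(Y)=r(E)+1$, and~\eqref{eq:ranks} gives
\[ \lambda_{M'}(X+a_3)\le(r(X)+1)+(r(Y+a_3)+1)-(r(E)+1)=2. \]
Symmetrically, $\lambda_{M'}(Y+a_1)\le2$. These two diagonals cut the pentagon with sides $X,a_3,a_2,a_1,Y$ into three triangles. Each has a single element as a side, so it has $\rho+\kappa\le5$ and is thin.
\end{proof}

\begin{lemma}\label{lem:collapse}
Let $P$ be a positroid on $n\ge4$ elements such that $P$, and every positroid obtained from it by exchanges, is $3$-connected. Let $X$ be a thin interval. Then exchanges inside $X$ can achieve $r(X)\le2$ or $r^*(X)\le2$. If $|X|\le n-2$, we may choose which.
\end{lemma}

\begin{proof}
For $2\le|X|\le n-2$, an exchange on $X$ turns either outcome into the other. We prove the first claim by induction, the case $|X|=1$ being trivial. Let $(X_1,X_2,E\setminus X)$ be the triangle on the chord of $X$. By duality, assume that it has $\rho\le2$. Exchanges inside one $X_i$ affect neither the rank nor the thinness of the other, so by induction we can arrange that $r(X_1),r(X_2)\le2$. By $3$-connectivity, $X_1$ and $X_2$ are then coindependent. Hence $r(X)=\rho\le2$.
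\end{proof}

\begin{thm}\label{thm:structure}
A positroid on at least three elements is $U^3_6$-free if and only if it has a thin triangulation.
\end{thm}

\begin{proof}
Suppose that there is a $U^3_6$-minor. Any triangulation has a triangle $(X,Y,Z)$ in which each part contains at most three of the six elements of the minor: take a weighted centroid of the dual tree. The induced partition of $U^3_6$ has $\rho=\kappa=3$. Neither quantity increases under deletion or contraction, so this triangle is not thin.

For the converse, suppose that there are $U^3_6$-free positroids with no thin triangulation. Let $\mathcal{X}$ be the set of those with the least number $n$ of elements. By~\eqref{eq:rho}, $n\ge4$, and every member of $\mathcal{X}$ has rank and corank at least three. The set $\mathcal{X}$ is closed under duality. It is closed under exchanges by Lemma~\ref{lem:delta}(iv), Proposition~\ref{prop:exchange}, and Lemma~\ref{lem:invariant}.

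Every $P\in\mathcal{X}$ is $3$-connected. Otherwise, take $X$ as in Proposition~\ref{prop:sep}, with complement $Y$. The smaller $U^3_6$-free positroids $P_X$ and $P_Y$ have thin triangulations. Their triangles have the same $\rho$ and $\kappa$ in $P$, so together they form a thin triangulation of $P$. It follows that Lemma~\ref{lem:collapse} applies throughout $\mathcal{X}$. It also follows that every rank-$2$ interval in a member of $\mathcal{X}$ is a segment with at most $n-3$ elements. Let $m$ be the largest size of such an interval, over all of $\mathcal{X}$. We consider two cases.

\medskip\noindent\emph{Case 1: $m\ge3$.} We begin with a consequence of maximality.
\begin{itemize}
\item[$(*)$] If $A$ is a segment of size $m$ in some $Q\in\mathcal{X}$, and $x\notin A$ is adjacent to $A$, then $A+x$ is coindependent.
\end{itemize}
Indeed, otherwise Lemma~\ref{lem:delta}(i) shows that $A+x$ has rank two in $\Delta_A(Q)^*\in\mathcal{X}$.

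Fix $P\in\mathcal{X}$ with a segment $A$ of size $m$, and let $x,y$ be the two elements following $A$. For $u$ before $v$ in $A$, let $P_{uv}=P\setminus(A-u-v)$. We claim that one of the following holds.
\begin{itemize}
\item[(a)] The element $v$ is last in $A$, and if $m=3$, then $r(\{v,x,y\})=2$.
\item[(b)] The element $u$ is first in $A$, and if $m=3$, then $\{v,x,y\}$ is codependent in $P_{uv}$.
\end{itemize}

By minimality, $P_{uv}$ has a thin triangulation. List its elements as $v,x,y,\dots,u$. The triangles at the vertex between $u$ and $v$ have the form $(X,B,Z)$, where $X$ is an initial part of the list and $Z$ is a final part. One of them has $|X|\le2$ and $|X\cup B|\ge3$. Its side $B$ is thin in $P_{uv}$. As $\{u,v\}$ spans $A$, it is also thin in $P$.

Suppose that this triangle has $\rho\le2$. By Lemma~\ref{lem:collapse}, we make exchanges inside $B$ so that $r(B)\le2$, making none if $|B|\le2$. They change neither $\rho$ nor $r(A)$. Now $B$ is coindependent, so $X\cup Z$ spans. The set $B\cup Z$ contains $E\setminus A$ if $|X|=1$, and $E\setminus(A+x)$ if $|X|=2$, so it spans by $(*)$. Therefore $r(X\cup B)=\rho\le2$. The set $W=(X\cup B)-v$ has at least two elements, so $v\in\cl(W)$. If $v$ were not last in $A$, then $A\cup W$ would have rank two by Lemma~\ref{lem:generic}, contrary to the choice of $m$. If $m=3$, then $|X\cup B|=3$, so no exchanges were made and $X\cup B=\{v,x,y\}$. This proves (a).

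Suppose instead that $\kappa\le2$. We apply the same argument to $\Delta_A(P)^*$, in which $A$ is a segment with its order reversed. By Lemma~\ref{lem:delta}(ii), deleting $A-u-v$ from this positroid gives $(P_{uv})^*$ with $u$ and $v$ interchanged. The conclusion is (b), and the claim is proved.

If $m\ge4$, we can choose $u$ not first and $v$ not last, contradicting the claim. So $A=(a,b,c)$. The pair $(b,c)$ must satisfy (a), so $\{c,x,y\}$ is a segment of size $m$. The pair $(a,b)$ must satisfy (b), so $\{b,x,y\}$ is codependent in $P\setminus c$. Then $\{b,c,x,y\}$ is codependent in $P$, which contradicts $(*)$.

\medskip\noindent\emph{Case 2: $m=2$.} In every member of $\mathcal{X}$, every interval of size three is independent and coindependent. Thus $n\ge6$, and $n=6$ would give $U^3_6$. So $n\ge7$. Choose $P\in\mathcal{X}$ on $\mathbb{Z}/n$ with the fewest bases, and let $f$ be its permutation. Then $i+3\le f(i)<i+n$ for all $i$. We claim the following.
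\begin{itemize}
\item[$(**)$] If $f(i)<f(i+1)$, then $[i,i+3]$ is dependent and $[i+1,i+4]$ is codependent.
\end{itemize}

Take $i=0$. Interchanging $f(0)$ and $f(1)$, periodically, gives the permutation of a positroid $P'$. This is the removal of a bridge in the sense of~\cite{abcgpt}. By Theorem~\ref{thm:perm}, the rank of $[1,j]$ drops by one if $f(0)\le j<f(1)$, and no other interval changes rank. Hence $P'\le P$ and $P'\ne P$. By Theorem~\ref{thm:lucas} and the choice of $P$, the positroid $P'$ has a thin triangulation.

Let $(X,B,Z)$ be one of its triangles at the vertex between $0$ and $1$, with $1\in X$ and $0\in Z$. Triangles away from this vertex have the same $\rho$ and $\kappa$ in $P$ as in $P'$. So $B$ is thin in $P$, and Lemma~\ref{lem:collapse} gives $|B|\le m=2$. If $B=\{x,y\}$ with $x$ first, then $B$ is independent and coindependent in $P'$. Consequently $\lambda_{P'}(X+x)$, which equals $r_{P'}(X+x)+r_{P'}(Z+y)-r(E)$, is at most $\kappa$ and at most $\rho$. Together with~\eqref{eq:rho}, this shows that $\lambda_{P'}([1,j])\le2$ for all $1\le j<n$.

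Thus $\lambda_P([1,j])\le3$, with equality only if $f(0)\le j<f(1)$. Equality holds for $j=3$ and $j=n-3$. The first gives $f(0)=3$, so $[0,3]$ is dependent. The second gives $f(1)>4$, so $[1,4]$ is independent. As $\lambda_P([1,4])\le3$, it is codependent. This proves $(**)$.

Some $i$ has $f(i)<f(i+1)$, so we may assume that $[0,3]$ is dependent. Whenever $[i,i+3]$ is dependent, we have $f(i)=i+3<f(i+1)$, and so $[i+1,i+4]$ is codependent. The dual statement holds too, because $P^*$ has as many bases as $P$. Hence $[1,4]$ is codependent, $[2,5]$ is dependent, and $[3,6]$ is codependent. A circuit in $[0,3]$ and a cocircuit in $[3,6]$ must both contain $3$. Since $n\ge7$, they meet in exactly one element, which is impossible.
\end{proof}

\begin{cor}\label{cor:lines}
Every $U^3_6$-free positroid factors into positroids of the form $U^2_m$ with $m\ge4$.
\end{cor}

\begin{proof}
We use induction on the number $n$ of elements, and may assume that $n\ge4$. Exchanges are harmless, by Lemma~\ref{lem:delta}(iv) and Proposition~\ref{prop:exchange}. If they can produce a positroid that is not $3$-connected, we apply Proposition~\ref{prop:sep}, Lemma~\ref{lem:split}, and induction. Otherwise, we apply Theorem~\ref{thm:structure} and Lemma~\ref{lem:collapse} to an interval $E-e$. This yields a $3$-connected positroid of rank or corank two, which is $U^2_n$ or its dual.
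\end{proof}

\section{Realizable envelope classes}\label{sec:real}

In this section, we classify the envelope classes whose members are all $\mathbb{R}$-linear. We first show that linear members can be lifted from minors.

\begin{lemma}\label{lem:lift}
Let $Q$ be a minor of a positroid $P$. Every $\F$-linear matroid $N\in\Omega_Q$ is a minor of an $\F$-linear matroid in $\Omega_P$.
\end{lemma}

\begin{proof}
By induction and duality, assume that $Q=P\setminus e$. If $e$ is a coloop, add a coloop to $N$. Otherwise, for $0\le i,j<|E|$, let $L_i$ be the $i$ elements preceding $e$ and let $R_j$ be the $j$ elements following it. Fix a realization of $P$ over $\mathbb{R}$ and one of $N$ over $\F$. In each, the spans of the $L_i$ and of the $R_j$ form two chains of subspaces.

Any two chains of subspaces consist of coordinate subspaces in some basis. The number of basis vectors that first appear at step $i$ of one chain and step $j$ of the other is determined by the dimensions of the sums of their members. These dimensions agree in our two realizations, since $L_i\cup R_j$ is an interval of $Q$. So we can choose coordinates in which each $L_i$ and each $R_j$ spans the same set of coordinates in both.

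Extend $N$ by the $0$--$1$ vector that has the same support as the real vector of $e$. It lies in the span of $L_i\cup R_j$ exactly when $e\in\cl_P(L_i\cup R_j)$. Hence the extension has the interval ranks of $P$.
\end{proof}

Let $K_0=U^3_7$. Let $K_1$ and $K_2$ be the rank-$3$ matroids on $\{1,\dots,7\}$ whose dependent triples are, respectively, $\{1,2,3\}$ alone, and $\{1,2,3\}$ and $\{3,4,5\}$.

\begin{lemma}\label{lem:fano}
Let $K$ be a positroid.
\begin{itemize}
\item[(i)] If $K$ is a $3$-connected single-element extension of $U^3_6$, then $K$ is isomorphic to some $K_i$.
\item[(ii)] If $K$ is isomorphic to some $K_i$, then $\Omega_K$ contains a Fano plane.
\end{itemize}
\end{lemma}

\begin{proof}
In both cases $K$ is simple of rank three, with no four collinear points. By Theorem~\ref{thm:envelope}, each dependent triple lies in an interval of rank two, so it is itself an interval. In (i), the dependent triples all contain the new element and are otherwise disjoint. Being intervals, there are at most two of them.

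For (ii), after a rotation the dependent triples occupy the positions listed in the definition of $K_i$. Encode the non-zero vectors of $\F_2^3$ as the integers $1,\dots,7$, written in binary. The orderings
\[ (1,2,4,3,6,7,5),\qquad(1,2,3,4,6,7,5),\qquad(1,2,3,4,7,5,6) \]
have the interval ranks of $K_0$, $K_1$, and $K_2$, respectively.
\end{proof}

\begin{thm}\label{thm:main}
For a positroid $P$, the following conditions are equivalent.
\begin{itemize}
\item[(i)] Every matroid in $\Omega_P$ is $\mathbb{R}$-linear.
\item[(ii)] Every binary matroid in $\Omega_P$ is regular.
\item[(iii)] $P$ has no minor isomorphic to $K_0$, $K_1$, $K_2$, or one of their duals.
\item[(iv)] $P$ factors into copies of $U^3_6$ and positroids of the form $U^2_m$ with $m\ge4$.
\item[(v)] Every matroid $N\le P$ is linear over every infinite field.
\end{itemize}
\end{thm}

\begin{proof}
We prove the implications in turn.
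\begin{itemize}
\item[(i)$\Rightarrow$(ii)] A binary $\mathbb{R}$-linear matroid is regular~\cite[Theorem 6.6.3]{oxley}.

\item[(ii)$\Rightarrow$(iii)] Suppose that (iii) fails. By duality, assume that some $K_i$ is a minor. By Lemmas~\ref{lem:fano}(ii) and~\ref{lem:lift}, $\Omega_P$ contains a binary matroid with a Fano minor. It is not regular.

\item[(iii)$\Rightarrow$(iv)] By Proposition~\ref{prop:sep}, Lemma~\ref{lem:split}, and induction, we may assume that $P$ is $3$-connected. By Theorem~\ref{thm:splitter} and Lemma~\ref{lem:fano}(i), $P$ is either $U^3_6$ or $U^3_6$-free. In the second case, we apply Corollary~\ref{cor:lines}.

\item[(iv)$\Rightarrow$(i)] Matroids of rank two, and matroids on six elements, are linear over every infinite field~\cite[Chapter 6]{oxley}. By (iv), the same is true of every member of $\Omega_P$.

\item[(iii)$\Rightarrow$(v)] Let $N\le P$ and $N\in\Omega_Q$. Then $Q\le P$ by Theorem~\ref{thm:envelope}. Any matroid $K\ge K_i$ is isomorphic to some $K_j$, so $Q$ satisfies (iii) by Theorem~\ref{thm:lucas}. The two preceding items, applied to $Q$, give (v).

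\item[(v)$\Rightarrow$(i)] Every $M\in\Omega_P$ satisfies $M\le P$.\qedhere
\end{itemize}
\end{proof}

The factors can be described explicitly. Let $\Lambda_m$ be the poset of partitions of $\mathbb{Z}/m$ in which no block contains two consecutive elements, with finer partitions larger. Recording parallel classes identifies $\Omega_{U^2_m}$ with $\Lambda_m$. For example, $|\Lambda_4|=4$ and $|\Lambda_5|=11$.

\begin{cor}\label{cor:poset}
Let $P$ satisfy the conditions of Theorem~\ref{thm:main}, with $s$ factors $U^3_6$ and other factors $U^2_{m_1},\dots,U^2_{m_t}$.
\begin{itemize}
\item[(i)] We have $\Omega_P\cong(\Omega_{U^3_6})^s\times\Lambda_{m_1}\times\dots\times\Lambda_{m_t}$.
\item[(ii)] $P$ is $\F_q$-linear if and only if $q\ge m_i-1$ for all $i$, and $q\ge4$ in case $s>0$.
\item[(iii)] Suppose that $P$ is $U^3_6$-free and $\F$ is algebraically closed. For every $M\in\Omega_P$, the stratum $S_M(\F)$ is non-empty, smooth, and irreducible. Its closure in $\Pi^\circ_\F(P)$ is the union of the $S_N(\F)$ with $N\in\Omega_P$ and $N\le M$.
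\end{itemize}
\end{cor}

\begin{proof}
Items (i) and (ii) follow from the corresponding facts for the factors. For (iii), by Corollary~\ref{cor:lines} we may take $P=U^2_m$. The matrices representing points of $\Pi^\circ_\F(P)$ form a principal $\mathrm{GL}_2$-bundle over it. They also form a torus bundle over the space of $m$-tuples in $\mathbb{P}^1$ with cyclically consecutive entries distinct. The strata correspond to the patterns of equal entries, for which the assertions are clear.
\end{proof}

Since $K_i/7\cong U^2_6$ for each $i$, every quaternary positroid satisfies Theorem~\ref{thm:main}. Its envelope class is therefore a product of copies of $\Lambda_4$, $\Lambda_5$, and $\Omega_{U^3_6}$. For ternary positroids only $\Lambda_4$ occurs, and for binary positroids the product is empty, in agreement with~\cite{quail} and~\cite{qr}.

\section{Large uniform minors}\label{sec:large}

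In this section, we prove an approximate form of Theorem~\ref{thm:structure} for every $U^k_{2k}$. We make no attempt to optimize the constant.

We use the description of positroid polytopes by difference inequalities, as in~\cite{lp}. For vertices $p,q$ of the polygon, let $I_{pq}$ be the interval running from $p$ to $q$, with $I_{pp}=\emptyset$. Fix a basis $B_0$ of a positroid, and let
\[ d(p,q)=r(I_{pq})-|B_0\cap I_{pq}|\ge0. \]
Then $d(p,q)+d(q,p)=\lambda(I_{pq})$, and $d$ satisfies the triangle inequality by submodularity. A \emph{height function} is an integer function $h$ on the vertices with $h(q)-h(p)\le d(p,q)$ for all $p,q$. By Theorem~\ref{thm:envelope}, height functions modulo constants correspond to bases $B$, through
\[ h(q)-h(p)=|B\cap I_{pq}|-|B_0\cap I_{pq}|. \]
The minimum of two height functions is a height function.

\begin{lemma}\label{lem:cross}
Let $X_1,X_2,X_3,X_4$ be non-empty consecutive intervals that partition a positroid $P$. Suppose that $\lambda(I)\ge2k$ for every interval $I$ with $X_1\subseteq I\subseteq E\setminus X_3$ or $X_2\subseteq I\subseteq E\setminus X_4$. Then $P$ has a $U^k_{2k}$-minor.
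\end{lemma}

\begin{proof}
Let $V_i$ be the set of endpoints of the sides in $X_i$. We first find a height function $h$ with $h(q)-h(p)\le d(p,q)-2k$ for all $(p,q)\in V_4\times V_2$. This system of difference inequalities has an integer solution unless it has a cycle of negative length. By the triangle inequality, a cycle that uses the strengthened arcs $(p_1,q_1),\dots,(p_j,q_j)$ has length at least
\[ \sum_i d(p_i,q_i)+\sum_i d(q_i,p_{i+1})-2kj. \]
In each sum, repeatedly replace two intervals by their union and intersection until they form a chain. By submodularity the sums do not increase. The two chains have the same endpoints, so they consist of complementary intervals. Each complementary pair contributes at least $2k$, and so the length is nonnegative.

In the same way we find $h'$ for the pairs in $V_3\times V_1$. Replace $B_0$ by the basis with height function $\lfloor(h+h')/2\rfloor$. Now $d\ge k$ on $V_4\times V_2$ and on $V_3\times V_1$.

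The height function $w\mapsto\min\{k,\min_{p\in V_4}d(p,w)\}$ is $0$ on $V_4$ and $k$ on $V_2$. Its basis agrees with $B_0$ on $X_2\cup X_4$ and has $k$ more elements in $X_1$. By augmentation, there is a $k$-set $S_1\subseteq X_1\setminus B_0$ such that $(B_0\setminus X_3)\cup S_1$ is independent. Dually, using $V_3$ and $V_1$, there is a $k$-set $S_2\subseteq X_2\cap B_0$ such that $(B_0\setminus S_2)\cup X_4$ spans.

Let $J_1\subseteq S_1$ and $J_2\subseteq S_2$ both have size $j$. Adding $J_1$ to $B_0$ and removing suitable elements of $X_3$ gives a basis, whose height function is $0$ on $V_4$ and $j$ on $V_2$. Removing $J_2$ from $B_0$ and adding suitable elements of $X_4$ gives another, whose height function is $0$ on $V_3$ and $j$ on $V_1$. Both functions take values in $[0,j]$, and their minimum corresponds to $(B_0\setminus J_2)\cup J_1$. This set is therefore a basis. Contracting $B_0\setminus S_2$ and restricting to $S_1\cup S_2$ gives $U^k_{2k}$.
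\end{proof}

The next argument follows the pattern of the grid theorem for planar graphs~\cite{rst}.

\begin{thm}\label{thm:width}
A $U^k_{2k}$-free positroid on at least three elements has a triangulation in which every diagonal cuts off an interval with $\lambda\le6k$. In particular, its branch-width is at most $6k+1$.
\end{thm}

\begin{proof}
Starting from $E-e$, it suffices to split any interval $X\ne E$ with $|X|\ge2$ and $\lambda(X)\le6k$ into two non-empty intervals with $\lambda\le6k$. If $\lambda(X)<6k$, split off an end element.

Let $\lambda(X)=6k$ and $Y=E\setminus X$. Deleting an element of a circuit inside $Y$, or contracting an element of a cocircuit inside $Y$, does not change $\lambda$ on subsets of $X$. So we may assume that $Y$ is independent and coindependent. Then $\lambda(S)=|S|$ for all $S\subseteq Y$, and $|Y|=6k$. Divide $Y$ into consecutive intervals $X_4,X_1,X_2$ of size $2k$, and let $X_3=X$. By Lemma~\ref{lem:cross}, some interval $I$ with $X_2\subseteq I\subseteq E\setminus X_4$ has $\lambda(I)<2k$. Both $I$ and its complement contain at most $4k$ elements of $Y$. Hence $\lambda(X\cap I)<6k$ and $\lambda(X\setminus I)<6k$. In particular, neither interval is all of $X$.
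\end{proof}

\begin{cor}
If a positroid $P$ has branch-width greater than $6m+1$, then every $\F$-linear matroid on $m$ elements is isomorphic to a minor of an $\F$-linear member of $\Omega_P$.
\end{cor}

\begin{proof}
Realize the given matroid by $[\,I\mid D\,]$, and let $C=\left(\begin{smallmatrix}I&D\\0&I\end{smallmatrix}\right)$, an $m\times m$ matrix. The given matroid is a minor of the matroid of $[\,I\mid C\,]$. The latter lies in $\Omega_{U^m_{2m}}$, because the leading and trailing principal minors of $C$ equal one. Apply Theorem~\ref{thm:width} and Lemma~\ref{lem:lift}.
\end{proof}

Our last corollary extends the finiteness of Quail's lists to every finite field. It is the positroid case of Rota's conjecture, and does not rely on the general proof announced in~\cite{ggw}.

\begin{cor}
For each prime power $q$, only finitely many positroids, up to isomorphism, are minor-minimal non-$\F_q$-linear matroids.
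\end{cor}

\begin{proof}
The matroid $U^{q+1}_{2q+2}$ has the proper minor $U^2_{q+2}$, which is not $\F_q$-linear. So such a positroid is $U^{q+1}_{2q+2}$-free and has branch-width at most $6q+7$. Geelen and Whittle~\cite{gw} proved that only finitely many forbidden minors for $\F_q$-linearity have branch-width below any given bound.
\end{proof}

\end{document}
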